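\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{algorithm,algorithmic}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\er}{\mathrm{er}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dto}{\stackrel{d}{\rightarrow}}
\allowdisplaybreaks

\title{\bf Tests for ultrahigh-dimensional partially linear models with arbitrary designs, and the sharp rate for the nuisance learner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We test a $p$-dimensional coefficient in a partially linear model whose nuisance function is fitted by a black-box learner. Shi, Sun, Yang and Guo proved that a quadratic-form statistic is asymptotically normal under a trace condition and a moment condition on the covariates, and a bias condition linking the covariates to the learner. We dispense with all three by replacing the Gram matrix with a nearest matrix of large effective rank. With $N$ observations, the new statistic is asymptotically standard normal for every covariate distribution once the root mean squared error $\delta$ of the learner is $o(N^{-1/4})$. For well-conditioned designs with $p\ge N$ it has the power of the full-sample oracle. The rate is sharp: a test that is valid for all designs and has oracle power exists if and only if $N\delta^2=o(\sqrt{\min(N,p)})$. For slower learners we give a second test, valid in finite samples, and show that the minimax squared separation rate is $\sqrt p/N+\delta\sqrt p/N^{3/4}+\delta^2$.
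\end{abstract}

\section{Introduction}

Suppose that a response $Y$, covariates of interest $X\in\mathbb R^p$ and nuisance covariates $Z\in\mathbb R^q$ satisfy
\begin{equation}\label{model}
Y=X^\top\beta+g(Z)+\epsilon,\qquad \E(\epsilon\mid X)=0,
\end{equation}
with $g$ unknown. From $N$ independent observations we wish to test
\[
\mathbb H_0:\beta=0\qquad\text{versus}\qquad\mathbb H_1:\beta\neq0 .
\]
Both $p$ and $q$ may be far larger than $N$.

Against dense alternatives, the usual statistic is a quadratic form in the residuals with weights $X_i^\top X_j$ \citep{goeman,zhong}. \citet{chen} and \citet{yang} extended it to ultrahigh-dimensional parametric nuisance components. The work closest to ours is \citet{shi}, who fit $g$ by an arbitrary learner $\hat g$ on one half of the data and evaluate the quadratic form on the other half. Put $\Sigma=\E XX^\top$, $\sigma^2=\E\epsilon^2$ and $\Lambda=2\sigma^4\tr(\Sigma^2)$. Their Theorem 2.1 gives a normal null limit when $\epsilon$ is independent of $X$ and
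\begin{itemize}
\item[(S1)] $\tr(\Sigma^4)=o\{\tr^2(\Sigma^2)\}$ and $\tr(\Sigma^2)\to\infty$;
\item[(S2)] $\E\{(X^\top M_1X)(X^\top M_2X)\}\le C\,\tr(M_1\Sigma)\tr(M_2\Sigma)$ for all $M_1,M_2\succeq0$;
\item[(S3)] $N\|\E[\{g(Z)-\hat g(Z)\}X]\|^2=o(\sqrt\Lambda)$;
\item[(S4)] $\sigma^2\ge c$ and $\E\epsilon^4\le C$;
\item[(S5)] $\E\{g(Z)-\hat g(Z)\}^4=o(1)$.
\end{itemize}

Conditions (S1)--(S3) restrict the design. One strong factor in $X$ violates (S1). If the learner has root mean squared error $\delta$, the left side of (S3) can be as large as $N\delta^2\lambda_{\max}(\Sigma)$, so a strong factor also pushes the required accuracy to $o(N^{-1/2})$. There are partial remedies. Gaussian-chaos approximations handle the noise part of a quadratic form without a trace condition \citep{caihu,lim}, but a change of reference law does not remove the bias. Orthogonalization reduces the bias \citep{yang,lundborg}, at the cost of regressing the whole vector $X$ on $Z$ accurately.

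We change the weights instead. Among matrices with zero diagonal and effective rank at least $r$, we use one that is best aligned with the Gram matrix. This one constraint gives both normality and control of the bias. With $r$ proportional to $N$, the null limit is standard normal whenever $\delta=o(N^{-1/4})$, with no condition on the law of $(X,Z)$ (Theorem \ref{null}). For regular designs the constraint is inactive, and the signal-to-noise ratio is $\sqrt2$ times that of the cross-fitted test of Shi et al.\ (Theorem \ref{power}). For every other design, the weights attain the best detection boundary available at a given tolerance for bias (Theorem \ref{design}).

We then ask whether any test can work with a worse learner. We use the structure-agnostic formulation of \citet{bkw}, in which only a bound on the error of the fit is known. See \citet{gu} and \citet{hu} for recent work on estimating a scalar coefficient with black-box learners. Theorem \ref{iff} gives the necessary and sufficient condition on $\delta$ for oracle power, and Theorem \ref{rate} gives the minimax separation rate for all $\delta$.

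Several ingredients have precedents. Damping large singular values against confounding is the idea of \citet{cevid}. Cross-fitting over pairs is due to \citet{escanciano}. Our second test estimates the same higher-order quadratic functionals as \citet{kong}, and the problem it solves is a form of tolerant testing \citep{kania}. The rate $\sqrt p/N$ for $\delta=0$ is classical \citep{verzelen}.

Section \ref{s2} constructs the statistic and studies its size and power. Section \ref{s3} determines the accuracy needed from the learner. Section \ref{s4} concludes, and the Appendix contains all proofs.

\medskip\noindent{\bf Notations.}
We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the Frobenius and nuclear norms, and $\ip{M}{M'}=\tr(M^\top M')$. The effective rank of $M$ is $\er(M)=\|M\|_F^2/\|M\|^2$. A matrix is \emph{hollow} if it is symmetric with zero diagonal. Let $K=(X_i^\top X_j)_{i,j\le N}$, and let $K_0$ be $K$ with its diagonal set to zero. Let $\Phi$ be the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$, with $\alpha\in(0,1)$ fixed. The dimensions and all distributions may change with $N$. The constants $c,C>0$ do not depend on $N$.

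\section{Spectrally constrained test statistics and their properties}\label{s2}

For $N\ge8$ and $1\le r\le N/2$, define
\begin{equation}\label{weights}
\cA_r=\{M\text{ hollow}:\|M\|_F=1,\ \|M\|\le r^{-1/2}\},\qquad
A\in\arg\max_{M\in\cA_r}\ip{M}{K},
\end{equation}
where ties are broken by a measurable function of $X_1,\dots,X_N$. If $\er(K_0)\ge r$, then $A=K_0/\|K_0\|_F$, the usual choice. In general $A$ solves a convex program.

\begin{lemma}\label{structure}
The set $\cA_r$ is nonempty, and $A$ remains optimal when $\|M\|_F=1$ is relaxed to $\|M\|_F\le1$. Moreover,
\begin{equation}\label{kkt}
K=D+\nu A+\Gamma_+-\Gamma_-,
\end{equation}
where $D$ is diagonal, $\nu\ge0$, $\Gamma_\pm\succeq0$ and $A\Gamma_\pm=\pm r^{-1/2}\Gamma_\pm$. With $\bar K=\max_iK_{ii}$, we have $\|\Gamma_-\|\le2\bar K$ and $\|D\|\le2\bar K+2\nu r^{-1/2}$.
\end{lemma}

Divide the data into three folds $\cD_1,\cD_2,\cD_3$ of nearly equal size, and let $\hat g_k$ be fitted on $\cD_k$. Assign each pair $i\ne j$ to a fold $k$ containing neither index: the remaining fold if $i$ and $j$ lie in different folds, and the cyclically next fold otherwise. With this $k$, put $H_{ij}=\{Y_i-\hat g_k(Z_i)\}\{Y_j-\hat g_k(Z_j)\}$. Our statistic is
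\begin{equation}\label{stat}
T=\frac{\sum_{i\ne j}A_{ij}H_{ij}}{\big(2\sum_{i\ne j}A_{ij}^2H_{ij}^2\big)^{1/2}} .
\end{equation}

\begin{algorithm}[htb]
\caption{Test of $\mathbb H_0$ with effective rank $r$}
\begin{algorithmic}
\STATE \textbf{Step 1.} Fit $\hat g_1,\hat g_2,\hat g_3$ on the three folds with any learner.
\STATE \textbf{Step 2.} If $\er(K_0)\ge r$, set $A=K_0/\|K_0\|_F$. Otherwise solve \eqref{weights}.
\STATE \textbf{Step 3.} Compute $T$ from \eqref{stat} and reject if $T>z_\alpha$.
\end{algorithmic}
\end{algorithm}

\subsection{Asymptotic null distribution}

Write $\Delta_k=g(Z)-\hat g_k(Z)$ for a new observation, and $\E_k$ for expectation given $\cD_k$. Throughout, $r\to\infty$.

\begin{assumption}\label{noise}
Almost surely, $\E(\epsilon^2\mid X)\ge c$ and $\E\{\epsilon^2I(|\epsilon|>t)\mid X\}\le\omega(t)$ for all $t>0$, where $\omega$ does not depend on $N$ and $\omega(t)\to0$ as $t\to\infty$.
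\end{assumption}

\begin{assumption}\label{learner}
For each $k$, one of the following holds:
\begin{itemize}
\item[(a)] $N\,\E_k\Delta_k^2=o_p(\sqrt r)$;
\item[(b)] $N\,\E_k[\{\E_k(\Delta_k\mid X)\}^2]=o_p(\sqrt r)$ and $N\,\E_k\Delta_k^4=o_p(r)$.
\end{itemize}
\end{assumption}

Assumption \ref{noise} allows heteroscedasticity and needs no moment of order above two. When $r\asymp N$, Assumption \ref{learner}(a) says that the root mean squared error is $o_p(N^{-1/4})$. Version (b) then asks for (S5), and for the rate $o_p(N^{-1/4})$ only in the part of the error that $X$ can predict.

\begin{theorem}\label{null}
Under $\mathbb H_0$ and Assumptions \ref{noise} and \ref{learner}, $T\dto N(0,1)$, whatever the dimensions and the distributions of $(X,Z)$.
\end{theorem}

In particular, $X$ may have any number of strong factors, may have no finite moments, and may depend on $Z$ in any way.

\begin{remark}
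Version (b) contains a product-rate condition. The $L_2$ norm of $\E_k(\Delta_k\mid X)$ is at most $|\E_k\Delta_k|$ plus the $L_2$ norm of $\Delta_k$ times the maximal correlation between $X$ and $Z$. Under $\mathbb H_0$, the vector $X$ may also be replaced throughout by $X-\tilde m(Z)$, with $\tilde m$ fitted on separate data, provided the conditions on $\epsilon$ hold given this vector. So orthogonalization can be used when it is available.
\end{remark}

\subsection{Power analysis}

We begin with designs for which the constraint is inactive.

\begin{lemma}\label{inactive}
We have $\Pr\{\er(K_0)\ge r\}\to1$ in either of the following cases.
\begin{itemize}
\item[(i)] (S2) holds and $r^2\{\tr(\Sigma^4)/\tr^2(\Sigma^2)+1/N\}\to0$.
\item[(ii)] $X$ is a linear image of a vector with independent, centered, unit-variance, uniformly sub-Gaussian coordinates, and $r\le c_0\min\{N,\er(\Sigma)\}$. Here $c_0>0$ depends only on the sub-Gaussian bound.
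\end{itemize}
\end{lemma}

\begin{theorem}\label{power}
Let $\epsilon$ be independent of $X$, let Assumption \ref{noise}, (S1) and (S2) hold, and suppose $\Pr\{\er(K_0)\ge r\}\to1$. Put $e_k=X^\top\beta+\Delta_k$. Suppose that for some nonrandom $\theta\in\mathbb R^p$ and each $k$,
\[
\E_ke_k^4=o_p(1),\qquad N\|\theta\|^2=O(\sqrt\Lambda),\qquad N\|\E_k(e_kX)-\theta\|^2=o_p(\sqrt\Lambda).
\]
Then $T-N\|\theta\|^2/\sqrt\Lambda\dto N(0,1)$.
\end{theorem}

Taking $\beta=\theta=0$ shows that $T$ is also asymptotically standard normal under (S1)--(S5), for $r$ as in Lemma \ref{inactive}. Thus the family \eqref{stat} covers every situation in Theorem 2.1 of \citet{shi}. For the designs of Lemma \ref{inactive}(ii) with $\er(\Sigma)\ge N$, the single choice $r=c_0N$ is covered by both of our theorems.

Under alternatives, $\theta=\Sigma\beta$ if the learner tracks $g$, and $\theta=\E\{\mathrm{Cov}(X\mid Z)\}\beta$ if it tracks $\E(Y\mid Z)$. In the first case the shift $N\|\Sigma\beta\|^2/\sqrt\Lambda$ is that of the full-sample statistic with $g$ known. The cross-fitted statistic of Shi et al.\ omits pairs in different halves, and its shift is $N\|\Sigma\beta\|^2/\sqrt{2\Lambda}$.

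To study arbitrary designs, fix the covariates, with distinct $Z_i$, and let all three fits equal a fixed function $\hat g$. Put $\Delta=(g(Z_i)-\hat g(Z_i))_{i\le N}$. Call a test \emph{valid at tolerance $B$} if it has asymptotic level $\alpha$ uniformly over $\|\Delta\|^2\le B$ and over independent centered normal errors with variances in $[1/2,2]$. The proof of Theorem \ref{null} shows that our test is valid at every tolerance $B=o(\sqrt r)$. Following \citet{goeman}, we average the power over $\beta\sim N(0,\tau^2I_p)$, with standard normal errors. With $\nu$ from \eqref{kkt}, let
\[
h=\tau^2\ip{A}{K},\qquad h_1=\tau^2\nu=h-\tau^2r^{-1/2}\tr(\Gamma_++\Gamma_-).
\]

\begin{theorem}\label{design}
Consider any sequence of designs with $\tau^2\bar K\to0$ and $h=o(\sqrt r)$.
\begin{itemize}
\item[(i)] Let $B=o(\sqrt r)$. Uniformly over $\|\Delta\|^2\le B$, the power of $I(T>z_\alpha)$ is at least $\Phi(h_1/\sqrt2-z_\alpha)-o(1)$, and it tends to one if $h\to\infty$.
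\item[(ii)] Let $(h-h_1)\sqrt r=o(B)$. For every test valid at tolerance $B$, the infimum of the power over $\|\Delta\|^2\le B$ is at most $\Phi(h_1/\sqrt2-z_\alpha)+o(1)$.
\end{itemize}
\end{theorem}

So the detection boundary, for tests valid at all tolerances $o(\sqrt r)$, is $\tau^2\asymp1/\ip AK$. If $h-h_1\to0$, some $B$ satisfies both parts, and the power of $T$ is optimal including the constant.

\begin{remark}
Suppose $K_0=K'+G$, with $K'$ hollow, $\er(K')\ge4r$ and $\tau^2\|G\|_*=o(\sqrt r)$. Then $h\le\tau^2\|K'\|_F+o(1)$. Pairing \eqref{kkt} with $K'/\|K'\|_F$ gives $(h+h_1)/2\ge\tau^2\|K'\|_F-o(1)$. Hence $h$ and $h_1$ both equal $\tau^2\|K'\|_F+o(1)$.

For example, let $X\sim N(0,I+\lambda vv^\top)$ with $\|v\|=1$, $N\le p=o(N^2)$, $\tau^2\asymp1/(N\sqrt p)$ and $r=c_0N/4$. Take for $K'$ the hollow Gram matrix of the isotropic part. Then $\|G\|_*=O_p\{N(1+\lambda)\}$. Our test therefore keeps the power it has without the factor for all $\lambda=o(\sqrt{Np})$, whereas (S1) requires $\lambda=o(\sqrt p)$.
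\end{remark}

\section{The accuracy required of the learner}\label{s3}

We return to independent and identically distributed observations. The fit $\hat g$ is now a fixed function, for instance one trained on other data, and $R=Y-\hat g(Z)$. Throughout this section $p\to\infty$, $p=o(N^2)$ and $\delta=\delta_N\to0$, while $q\ge1$ is arbitrary. Let $\cP_0(\delta)$ consist of all models \eqref{model} with $\beta=0$ and
\[
\E\{g(Z)-\hat g(Z)\}^2\le\delta^2,\qquad \tfrac12\le\E(\epsilon^2\mid X)\le1,\qquad \E(|\epsilon|^3\mid X)\le2 .
\]
A test $\varphi$ is \emph{valid} if $\limsup_N\sup_{\cP_0(\delta)}\E\varphi\le\alpha$.

\subsection{A necessary and sufficient condition for oracle power}

Consider sequences of models in which $g=\hat g$, the variables $X,Z,\epsilon$ are independent, $X\sim N(0,\Sigma)$ with spectrum in $[1/2,2]$, and $\epsilon$ is normal with variance in $[1/2,1]$. A test has \emph{oracle power} if $\liminf\E\varphi\ge\Phi(\vartheta-z_\alpha)$ along every such sequence with $N\|\Sigma\beta\|^2/\sqrt\Lambda\to\vartheta\in(0,\infty)$.

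\begin{theorem}\label{iff}
A valid test with oracle power exists if and only if $N\delta^2=o(\sqrt{\min(N,p)})$. In that case $I(T>z_\alpha)$ is such a test, for any $r\to\infty$ with $r=o\{\min(N,p)\}$ and $N\delta^2=o(\sqrt r)$.
\end{theorem}

For $p\ge N$ the condition is exactly $\delta=o(N^{-1/4})$. The obstruction does not come from pathological designs. When $q/N^2\to\infty$, the null models in the proof have Gaussian covariates and linear $g-\hat g$, and they satisfy (S1), (S2), (S4) and (S5).

\subsection{Tests for slower learners}

Let $\mu=\E RX$. Under $\mathbb H_0$, the Cauchy--Schwarz inequality gives
\[
\|\mu\|^2=\E[\{g(Z)-\hat g(Z)\}X^\top\mu]\le\delta\,(\mu^\top\Sigma\mu)^{1/2}.
\]
We test an empirical version of this inequality. Take disjoint index sets $J_0,J_1,J_2$ of size $m=\lfloor N/3\rfloor$. Equip $\mathbb R^{J_0}$ with $\ip uw_m=m^{-1}\sum_{i\in J_0}u_iw_i$ and the corresponding norm $\|\cdot\|_m$. For $j\in J_1\cup J_2$ and $M^2=p\sqrt m$, set
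\[
\psi_j^0=(R_jX_j^\top X_i)_{i\in J_0},\qquad \psi_j=\psi_j^0\,I(\|\psi_j^0\|_m\le M),\qquad \bar\psi_k=\frac1m\sum_{j\in J_k}\psi_j ,
\]
and
\[
U_1=\ip{R}{\bar\psi_1}_m,\qquad U_2=\ip{\bar\psi_1}{\bar\psi_2}_m,\qquad \hat V^2=\frac1{m^2}\sum_{j\in J_1,\,l\in J_2}\ip{\psi_j}{\psi_l}_m^2 .
\]
The second test rejects when
\begin{equation}\label{test2}
U_1>C_\alpha\Big\{\frac{\|\bar\psi_1\|_m}{\sqrt m}+\delta\Big(|U_2|+\frac{\hat V}{m}+\frac{M^2}{m^2}\Big)^{1/2}\Big\}.
\end{equation}

Fix $L\ge1000$. Let $\cP_1(\rho)$ consist of the models \eqref{model} with $\|\beta\|\ge\rho$, $\E\{g(Z)-\hat g(Z)\}^2\le\delta^2$, $\Sigma\succeq I/L$, $\E|R|^{10}\le L$ and $\E|u^\top X|^{10}\le L$ for all unit vectors $u$. Define
\[
\rho_*^2=\frac{\sqrt p}{N}+\frac{\delta\sqrt p}{N^{3/4}}+\delta^2 .
\]

\begin{theorem}\label{rate}
There is a constant $C_\alpha$, depending only on $\alpha$, for which \eqref{test2} has level at most $\alpha$ on $\cP_0(\delta)$ for every $N\ge3$. If $\rho_*\to0$, the following also hold.
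\begin{itemize}
\item[(i)] If $\rho/\rho_*\to\infty$, the power of \eqref{test2} tends to one uniformly on $\cP_1(\rho)$.
\item[(ii)] If $\rho/\rho_*\to0$, every valid test satisfies $\limsup_N\inf_{\cP_1(\rho)}\E\varphi\le\alpha$.
\end{itemize}
\end{theorem}

The middle term of $\rho_*^2$ dominates when $N^{-1/4}\ll\delta\ll\sqrt p\,N^{-3/4}$, a range that is nonempty only for $p\gg N$. It is caused by a factor in $X$ that is too weak to be detected but strong enough to amplify the error of the learner.

\section{Discussions and conclusions}\label{s4}

Conditions on the covariates are not needed for a normal null limit in model \eqref{model}. For $p\ge N$, the price of removing them while keeping oracle power is exactly the learning rate $o(N^{-1/4})$.

The results have three limitations. Theorems \ref{null} and \ref{power} allow cross-fitted learners, but Theorems \ref{design}, \ref{iff} and \ref{rate} treat the fit as fixed and use only its error bound. Further knowledge of $g$, or a known bound on $\|\Sigma\|$, can permit slower learners. The test \eqref{test2} needs $\delta$ and a bound on the error variance, and its constant is not optimized. Finally, we have not studied either test numerically.

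\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{structure}}

Let $t=r^{-1/2}$ and $\mathcal C=\{M\text{ hollow}:\|M\|\le t\}$. We use the rank argument of \citet{pataki}. Suppose $M\in\mathcal C$ has $k$ eigenvalues in $(-t,t)$, with $k(k+1)/2>N$. Then some nonzero symmetric matrix supported on their eigenspace is hollow, so $M$ is not an extreme point. Every extreme point therefore has $\|M\|_F^2\ge(N-\sqrt{2N})/r\ge1$. In particular $\cA_r$ is nonempty.

If a solution of the relaxed program has Frobenius norm below one, it maximizes $\ip MK$ locally, hence globally, on $\mathcal C$. The segment joining it to an optimal extreme point of $\mathcal C$ meets $\cA_r$. So the two programs have the same value.

The zero matrix is strictly feasible. Hence $K$ lies in the sum of the normal cones at $A$ of the hollow subspace, the Frobenius ball and the sets $\{\pm M\preceq tI\}$. This is \eqref{kkt}.

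Let $\Pi_\pm$ project onto the eigenspace of $A$ for $\pm t$. From $\pm A\succeq t\Pi_\pm-t(I-\Pi_\pm)$ and $A_{ii}=0$, we get $(\Pi_\pm)_{ii}\le1/2$. Put $d=\max(0,\max_iD_{ii})$. Compressing \eqref{kkt} by $\Pi_-$ and using $K\succeq0$ gives $\Gamma_-\preceq d\,\Pi_-$. Then $D_{ii}\le K_{ii}+(\Gamma_-)_{ii}\le\bar K+d/2$. Thus $d\le2\bar K$ and $\|\Gamma_-\|\le2\bar K$.

For the lower bound on $D$, let $w$ be the $i$th column of $I-\Pi_+$, so that $w_i=\|w\|^2\ge1/2$. Since $\Gamma_+w=0$,
\[
0\le w^\top Kw\le D_{ii}w_i^2+2\bar K(w_i-w_i^2)+\nu t\,w_i .
\]
Hence $-D_{ii}\le2\bar K+2\nu t$.\qed

\subsection{Proof of Theorem \ref{null}}

We repeatedly use $\sum_jA_{ij}^2\le\|A\|^2\le1/r$.

\emph{Step 1: the true errors.} Condition on $X_1,\dots,X_N$. Let $\sigma_i^2=\E(\epsilon_i^2\mid X_i)\in[c,C]$ and $s^2=2\sum A_{ij}^2\sigma_i^2\sigma_j^2\in[2c^2,2C^2]$.

Theorem 5.2 of \citet{dejong} states the following. Let $\xi_i$ be independent with mean zero and variance one, let $a$ be hollow, and put $s^2=2\|a\|_F^2$. Suppose $\|a\|/s\to0$, and that for some $t_N$,
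\[
t_N^4\max_i\sum_ja_{ij}^2/s^2\to0,\qquad \max_i\E\,\xi_i^2I(|\xi_i|>t_N)\to0 .
\]
Then $\xi^\top a\xi/s\dto N(0,1)$. With $a_{ij}=A_{ij}\sigma_i\sigma_j$ and $t_N=r^{1/8}$, this yields $\epsilon^\top A\epsilon/s\dto N(0,1)$.

Next, truncating each $\epsilon_i$ at level $t$ changes $\sum A_{ij}^2\epsilon_i^2\epsilon_j^2$ by at most $C\omega(t)$ in $L_1$. By the Efron--Stein inequality, the truncated sum has variance at most $Ct^8\sum_i(\sum_jA_{ij}^2)^2\le Ct^8/r$. Therefore $2\sum A_{ij}^2\epsilon_i^2\epsilon_j^2=s^2+o_p(1)$.

Both conclusions hold along every sequence of realized designs, and so they hold unconditionally. It remains to prove
\begin{equation}\label{rem}
\sum_{i\ne j}A_{ij}(H_{ij}-\epsilon_i\epsilon_j)=o_p(1),\qquad \sum_{i\ne j}A_{ij}^2(H_{ij}-\epsilon_i\epsilon_j)^2=o_p(1).
\end{equation}

\emph{Step 2: the fitting errors.} Fix $k$. Let $A'$ agree with $A$ on the pairs assigned to fold $k$ and vanish elsewhere. It is the difference of two principal submatrices of $A$, padded with zeros, so $\|A'\|\le2r^{-1/2}$.

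Condition on $\cD_k$ and on all the $X_i$. For $i$ outside fold $k$, write $\Delta_i=g(Z_i)-\hat g_k(Z_i)$. The pairs $(\epsilon_i,\Delta_i)$ are then independent, and the $\epsilon_i$ are centered. Let $b_i$ and $w_i$ be the conditional means of $\Delta_i$ and $\Delta_i^2$, and put $\zeta_i=\Delta_i-b_i$. Either version of Assumption \ref{learner} gives
\[
\|b\|^2=o_p(\sqrt r),\qquad \|w\|=o_p(\sqrt r).
\]
Under (a) both are at most $\sum w_i$, and under (b) we use the Jensen and Markov inequalities. Consequently,
\begin{equation}\label{ww}
\sum A_{ij}'^2w_iw_j\le\|w\|^2/r=o_p(1),\qquad \sum A_{ij}'^2w_j\le\|w\|/\sqrt r=o_p(1).
\end{equation}
These bound the conditional mean of the contribution of fold $k$ to the second sum in \eqref{rem}. Its contribution to the first sum is
\[
b^\top A'b+2b^\top A'(\epsilon+\zeta)+2\epsilon^\top A'\zeta+\zeta^\top A'\zeta .
\]
The first term is at most $2\|b\|^2/\sqrt r$ in absolute value. The second has conditional second moment at most $C(1+\|w\|)\|b\|^2/r$. Since $A'$ is hollow, the last two have conditional second moments bounded by constant multiples of the sums in \eqref{ww}. All four terms are $o_p(1)$, which proves \eqref{rem}.\qed

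\subsection{Proofs of Lemma \ref{inactive} and Theorem \ref{power}}

Under (S2), both $\E(X^\top\Sigma X)^2$ and $\E(X_1^\top X_2)^4$ are at most $C\tr^2(\Sigma^2)$. The variance bound for $U$-statistics then gives
\begin{equation}\label{frob}
\|K_0\|_F=N\|\Sigma\|_F\{1+o_p(1)\}.
\end{equation}

\emph{Lemma \ref{inactive}.} In case (i), expand $\tr(K_0^4)$ over closed walks with four, three or two distinct vertices. This gives $\E\|K_0\|^4\le N^4\tr(\Sigma^4)+CN^3\tr^2(\Sigma^2)$. Now use \eqref{frob}.

In case (ii), (S2) holds. For a unit vector $u$, the sum $\sum u_iX_i$ is a design of the same type, and $u^\top Ku$ is its squared norm. The Hanson--Wright inequality \citep{rv} gives
\[
|u^\top Ku-\tr\Sigma|\le C(\sqrt N\|\Sigma\|_F+N\|\Sigma\|)
\]
with probability at least $1-2e^{-4N}$. A union bound over a $1/4$-net of at most $9^N$ points gives the same bound, with a larger $C$, for $\|K-(\tr\Sigma)I\|$. Deleting the diagonal at most doubles this norm. Again use \eqref{frob}.

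\emph{Theorem \ref{power}.} With probability tending to one, $A=K_0/\|K_0\|_F$. Step 1 above applies with $s=\sqrt2\sigma^2$. Condition on $\cD_k$, and put $\mu_k=\E_k(e_kX)$. By (S2) and the Cauchy--Schwarz inequality,
\[
\E_k(e_k^2XX^\top)\preceq\kappa_k\Sigma,\qquad \kappa_k=(C\,\E_ke_k^4)^{1/2}=o_p(1).
\]
Let $n_k$ be the number of ordered pairs assigned to fold $k$. Write each $e_{k,i}X_i$ as $\mu_k$ plus a centered vector, and separate the constant, linear and degenerate terms. The sum of $K_{ij}(H_{ij}-\epsilon_i\epsilon_j)$ over these pairs is
\[
n_k\|\mu_k\|^2+O_p\{N^{3/2}(\mu_k^\top\Sigma\mu_k)^{1/2}\}+O_p(N\kappa_k^{1/2}\|\Sigma\|_F).
\]
Here $N\|\mu_k\|^2=N\|\theta\|^2+o_p(\|\Sigma\|_F)$. Also $N\mu_k^\top\Sigma\mu_k=o_p(\|\Sigma\|_F^2)$, because (S1) gives $\|\Sigma\|=o(\|\Sigma\|_F)$. Since $\sum_kn_k=N(N-1)$, \eqref{frob} shows that the numerator of $T$ is
\[
\epsilon^\top A\epsilon+N\|\theta\|^2/\|\Sigma\|_F+o_p(1).
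\]
Finally, for a pair assigned to fold $k$, we have $\E_kK_{ij}^2(H_{ij}-\epsilon_i\epsilon_j)^2\le C(\kappa_k+\kappa_k^2)\tr(\Sigma^2)$. So the denominator of $T$ is $\sqrt2\sigma^2+o_p(1)$.\qed

\subsection{Proof of Theorem \ref{design}}

Let $R$ be the vector of residuals. Averaged over $\beta$, its law is $N(\Delta,I+\tau^2K)$. Lemma \ref{structure} shows that $\tau^2\|D\|$, $\tau^2\|\Gamma_-\|$ and $h_1\|A\|$ all tend to zero.

(i) The matrix $\Theta=I+\tau^2D+h_1A-\tau^2\Gamma_-$ satisfies $\|\Theta-I\|\to0$. We may represent $R$ as $R'+u+\Delta$, with independent $R'\sim N(0,\Theta)$ and $u\sim N(0,\tau^2\Gamma_+)$. The eigenvalues of $\Theta^{1/2}A\Theta^{1/2}$ tend to zero uniformly, and their squares sum to $1+o(1)$. Hence
\[
R'^\top AR'=h_1+\tau^2r^{-1/2}\tr\Gamma_-+\sqrt2\,\xi_N,\qquad \xi_N\dto N(0,1).
\]
The cross term $(u+\Delta)^\top AR'$ has variance at most $C(h\sqrt r+B)/r\to0$. Since $Au=r^{-1/2}u$,
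\[
(u+\Delta)^\top A(u+\Delta)\ge r^{-1/2}(\|u\|^2/2-3B).
\]
For the denominator, write $R_i=\epsilon_i+X_i^\top\beta+\Delta_i$. We have $\max_i\E(X_i^\top\beta)^4\le3(\tau^2\bar K)^2\to0$, and \eqref{ww} holds with $w_i=\Delta_i^2$. With Step 1, this gives $\sum A_{ij}^2R_i^2R_j^2\to1$ in probability. The lower bound on the power follows.

For $x>0$, the Laplace transform of $\|u\|^2$ is at most $(1+2x\,\E\|u\|^2)^{-1/2}$. Hence $\Pr(\|u\|^2<\eta\,\E\|u\|^2)\le e\sqrt{\eta/2}$ for all $\eta>0$. Because $h=h_1+\tau^2r^{-1/2}\tr\Gamma_-+r^{-1/2}\E\|u\|^2$, we conclude that $T\to\infty$ in probability when $h\to\infty$.

(ii) Passing to subsequences, we may assume that $h_1$ has a finite limit, since the bound is trivial when $h_1\to\infty$. Under the null, draw $\Delta\sim N(0,\tau^2\Gamma_+)$ and give the errors covariance $I+\tau^2D$. Under the alternative, draw $\Delta\sim N(0,\tau^2\Gamma_-)$ independently of $\beta$. In both cases $\E\|\Delta\|^2\le(h-h_1)\sqrt r=o(B)$, so $\|\Delta\|^2\le B$ with probability tending to one.

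By \eqref{kkt}, the two laws of $R$ are $N(0,\Theta_0)$ and $N(0,\Theta_0+h_1A)$, where $\Theta_0=I+\tau^2D+\tau^2\Gamma_+$. They are obtained from $N(0,aI)$ and $N(0,aI+h_1A)$, with $a=1-\tau^2\|D\|\to1$, by adding the same independent noise. For this last pair, expansion in the eigenvalues of $A$ shows that the log-likelihood ratio is asymptotically $N(-h_1^2/4,h_1^2/2)$ under the null. The Neyman--Pearson lemma and Le Cam's third lemma give the bound.\qed

\subsection{A construction for the lower bounds}\label{constr}

Let $Z\sim N(0,I_q)$. Draw one vector $v\sim N(0,I_p/p)$ for the whole sample, so that $\|v\|\to1$ in probability. For $\varrho\to0$, let $Q_\varrho$ be the law of the sample when, given $v$,
\[
R\sim N(0,1),\qquad X=\varrho Rv+\eta,\qquad \eta\sim N(0,I_p),
\]
with $R,\eta,Z$ independent. Given $v$, this is a Gaussian model \eqref{model} with
\[
g=\hat g,\qquad \Sigma=I+\varrho^2vv^\top,\qquad \Sigma\beta=\varrho v,\qquad \sigma^2=(1+\varrho^2\|v\|^2)^{-1}.
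\]
The law $Q_0$ belongs to the null.

We now construct nulls that imitate $Q_\varrho$. Take $J=N^3$ and the orthonormal functions $f_l(z)=\sqrt2\cos\{\pi l\Phi(z_1)\}$, $1\le l\le J$. If $q/N^2\to\infty$, one may instead take $J=q$ and $f_l(z)=z_l$. In both cases $\Psi=(f_l(Z_i))_{i,l}$ satisfies $\E\|\Psi\Psi^\top/J-I_N\|_F^2=O(N^2/J)\to0$.

Draw $\gamma\sim N(0,I_J/J)$. Put $F=\sum_l\gamma_lf_l(Z)$, $d=\delta/2$, $\lambda=\varrho^2/d^2$, and
\begin{equation}\label{nullmodel}
R=dF+\sqrt{1-d^2}\,\epsilon_0,\qquad X=\sqrt\lambda\,Fv+\eta ,
\end{equation}
with independent noises $\epsilon_0\sim N(0,1)$ and $\eta$. When $\|\gamma\|\le2$, an event of probability tending to one, this model is in $\cP_0(\delta)$ for large $N$. Given the $Z_i$, the vector $(F_i)_{i\le N}$ is $N(0,\Psi\Psi^\top/J)$. At a total variation cost of $o(1)$, we may therefore replace the $F_i$ by standard normal variables independent of each other and of the $Z_i$. We use two choices of $\eta$.

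\emph{First choice.} Suppose $\lambda\le1/4$. On $\{\|v\|^2\le2\}$, take $\eta\sim N(0,I-(\lambda-\varrho^2)vv^\top)$. Given $v$, the pair $(X,R)$ then has the same Gaussian law as under $Q_\varrho$. Thus every valid test satisfies
\begin{equation}\label{mimic}
\E_{Q_\varrho}\varphi\le\alpha+o(1)\qquad\text{if }\varrho^2\le\delta^2/16 .
\end{equation}

\emph{Second choice.} Take $\eta\sim N(0,I_p)$, and call the resulting law $P$. Every valid test satisfies $\E_P\varphi\le\alpha+o(1)$. Write $F=dR+\sqrt{1-d^2}\,\xi$, with $\xi$ standard normal and independent of $R$. Given $R_1,\dots,R_N$, rotate the rows of the design matrix by an orthogonal matrix that sends $(R_i)_{i\le N}$ to the positive first axis. The new rows are
\begin{equation}\label{rows}
x_1=a_1v+\eta_1,\qquad x_i=\sqrt{\lambda'}\,\xi_iv+\eta_i\quad(2\le i\le N),
\end{equation}
where $\lambda'=\lambda(1-d^2)$, $a=\varrho(\sum R_i^2)^{1/2}$ and $a_1=a+\sqrt{\lambda'}\xi_1$. The $\xi_i$ and $\eta_i$ are again independent standard normal. Under $Q_\varrho$, \eqref{rows} holds with $\lambda'=0$. From now on let
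\[
h=\frac{N\varrho^2}{\sqrt p},\qquad t=\lambda\sqrt{\frac Np}=\frac{4h}{\sqrt N\delta^2},\qquad \xi_-=(\xi_2,\dots,\xi_N).
\]
Consider a matrix with independent standard normal entries. The likelihood ratios for the mean shifts $\zeta v^\top$ and $\tilde\zeta\tilde v^\top$ have $L_2$ inner product $\exp\{(\zeta^\top\tilde\zeta)(v^\top\tilde v)\}$. If $\|\xi_-\|^2\le2N$, integrating over an independent copy $\tilde\xi_-$ gives
\begin{equation}\label{second}
\E_{\tilde\xi_-}\exp\{\lambda'(\xi_-^\top\tilde\xi_-)(v^\top\tilde v)\}\le\exp\{t^2p\,(v^\top\tilde v)^2\}.
\end{equation}

\subsection{Proof of Theorem \ref{iff}}

For sufficiency, Theorem \ref{null} applies along every sequence in $\cP_0(\delta)$, which gives validity. Lemma \ref{inactive}(ii) and Theorem \ref{power}, with $\theta=\Sigma\beta$, give oracle power.

For necessity, suppose that $N\delta^2\ge\kappa\sqrt{\min(N,p)}$ along a subsequence, for some $\kappa>0$. Shrinking $\delta$ preserves validity, so we may assume equality. Let $\varphi$ be valid and have oracle power. Choose $\varrho$ so that $h=\kappa/16$. Then
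\begin{equation}\label{orp}
\liminf\E_{Q_\varrho}\varphi\ge\Phi(h/\sqrt2-z_\alpha)>\alpha .
\end{equation}
If $p\le N$ infinitely often, then $\varrho^2=\delta^2/16$ for those $N$, and \eqref{orp} contradicts \eqref{mimic}. So assume $p\ge N$, in which case $t=1/4$.

We first show that $\varphi$ is asymptotically determined. Under $Q_\varrho$, given the $R_i$, only the row $x_1\sim N(0,(1+a^2/p)I_p)$ is not standard normal, and $a^2/\sqrt p\to h$ in probability. Put $S=(\|x_1\|^2-p)/\sqrt{2p}$. Under $Q_0$ we have $S\dto N(0,1)$, and $\ell=dQ_\varrho/dQ_0$ satisfies
\[
\log\ell=hS/\sqrt2-h^2/4+o_p(1).
\]
Let $\ell_0=\exp(hz_\alpha/\sqrt2-h^2/4)$ and $\varphi^*=I(\ell>\ell_0)$. This test has limiting size $\alpha$ and limiting power $\Phi(h/\sqrt2-z_\alpha)$. By validity and \eqref{orp},
\[
\E_{Q_0}|\varphi^*-\varphi|\,|\ell-\ell_0|=\E_{Q_\varrho}(\varphi^*-\varphi)+\ell_0\E_{Q_0}(\varphi-\varphi^*)\le o(1).
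\]
The limit law of $\ell$ is continuous, so $\varphi-I(S>z_\alpha)\to0$ in $Q_0$-probability.

Next, $P$ is contiguous to $Q_0$. To see this, restrict the mixture \eqref{rows} to the event
\[
\{\|v\|^2\le2,\ \|\xi_-\|^2\le2N,\ a_1^2\le2h\sqrt p\}.
\]
Its probability tends to one, because $\lambda/\sqrt p=t/\sqrt N\to0$ and so $a_1^2/\sqrt p\to h$. By \eqref{second}, the second moment of the restricted likelihood ratio is at most
\[
\E\,I(\|v\|^2\le2)\exp\{2h\sqrt p\,|v^\top\tilde v|+p(v^\top\tilde v)^2/16\}.
\]
This is bounded, since $\sqrt p\,v^\top\tilde v\sim N(0,\|v\|^2)$ given $v$. Contiguity follows from the Cauchy--Schwarz inequality.

Hence $\E_P\varphi=P(S>z_\alpha)+o(1)$. Under $P$, given $a_1$, we have $x_1\sim N(0,(1+a_1^2/p)I_p)$, so $S\dto N(h/\sqrt2,1)$. Thus $\E_P\varphi\to\Phi(h/\sqrt2-z_\alpha)>\alpha$, contradicting validity.\qed

\subsection{Proof of Theorem \ref{rate}}

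\emph{Level.} Here $C$ depends only on $\alpha$. Given the observations in $J_0$, the $\psi_j$ are independent and identically distributed. Let $\phi$ be their mean, $G$ their second-moment operator for $\ip\cdot\cdot_m$, and $V$ the Hilbert--Schmidt norm of $G$. On $J_0$, write $R=\epsilon+\Delta$. Then
\[
U_1\le|\ip{\epsilon}{\bar\psi_1}_m|+\|\Delta\|_m\|\phi\|_m+|\ip{\Delta}{\bar\psi_1-\phi}_m| .
\]
Given $J_1$ and the $X_i$, the first term has second moment at most $\|\bar\psi_1\|_m^2/m$. Given $J_0$, the third has second moment at most $\|\Delta\|_m^2V/m$. Also $\E\|\Delta\|_m^2\le\delta^2$. So with probability at least $1-\alpha/3$,
\[
U_1\le C\{\|\bar\psi_1\|_m/\sqrt m+\delta(\|\phi\|_m^2+V/m)^{1/2}\}.
\]
Given $J_0$,
\begin{equation}\label{u2}
\E U_2=\|\phi\|_m^2,\qquad \mathrm{Var}(U_2)\le2\|\phi\|_m^2V/m+V^2/m^2 .
\end{equation}
Hence $\|\phi\|_m^2\le2|U_2|+CV/m$ with probability at least $1-\alpha/3$.

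Finally, $\hat V^2$ has conditional mean $V^2$. Since $\ip{\psi}{G\psi}_m\le M^2V$ and $\ip{\psi_j}{\psi_l}_m^2\le M^4$, its conditional variance is at most $2M^2V^3/m+M^4V^2/m^2$. If $V\ge CM^2/m$ with $C$ large, Chebyshev's inequality gives $\hat V\ge V/2$ with probability at least $1-\alpha/3$. In either case $V\le2\hat V+CM^2/m$ with that probability. The three bounds together prove the claim about the level.

\emph{Part (i).} Consider any sequence in $\cP_1(\rho)$, and let $\mu=\E RX$. Then $\|\mu\|\ge\|\beta\|/L-C\delta$, so $\|\mu\|/\rho_*\to\infty$. The moment bounds give $\|\Sigma\|\le C$, $\|\E R^2XX^\top\|\le C$ and $\E(X_1^\top X_2)^{10}\le Cp^5$. Hence $\E\|\psi_j^0\|_m^5\le Cp^{5/2}$, and the probability that any $\psi_j^0$ is truncated is $O(m^{-1/4})$. We may thus use the untruncated vectors, for which \eqref{u2} still holds.

Let $\hat\mu_k=m^{-1}\sum_{J_k}R_jX_j$ and $\hat\Sigma=m^{-1}\sum_{J_0}X_iX_i^\top$. Then
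\begin{gather*}
U_1=\hat\mu_0^\top\hat\mu_1=\|\mu\|^2+O_p(\|\mu\|/\sqrt m+\sqrt p/m),\\
\E\|\bar\psi_1\|_m^2\le C(\|\mu\|^2+p/m),\qquad \|\phi\|_m^2=\mu^\top\hat\Sigma\mu=O_p(\|\mu\|^2),\\
\E\hat V^2=\E V^2\le C\,\E\,\tr(\hat\Sigma^2)\le C(p+p^2/m).
\end{gather*}
By these bounds and \eqref{u2}, the right side of \eqref{test2} is
\[
O_p\big(\|\mu\|/\sqrt m+\sqrt p/m+\delta\|\mu\|+\delta p^{1/4}m^{-1/2}+\delta\sqrt p\,m^{-3/4}\big).
\]
Since $\delta p^{1/4}m^{-1/2}\le\delta^2+\sqrt p/m$, this is $O_p(\|\mu\|\rho_*+\rho_*^2)=o_p(\|\mu\|^2)$. As $U_1=\|\mu\|^2\{1+o_p(1)\}$, the test rejects with probability tending to one.

\emph{Part (ii).} Use Section \ref{constr} with $\varrho=2\rho$. With probability tending to one over $v$, the components of $Q_\varrho$ lie in $\cP_1(\rho)$. It suffices to prove $\E_{Q_\varrho}\varphi\le\alpha+o(1)$. Passing to subsequences, assume that the same term of $\rho_*^2$ is the largest for all $N$.

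If that term is $\delta^2$, apply \eqref{mimic}. If it is $\sqrt p/N$, then $h\to0$, and the Kullback--Leibler divergence of $Q_\varrho$ from $Q_0$ is at most $\E a^4/(4p)=O(h^2)$.

If it is the middle term, then $N^{1/4}\delta\ge1$ and $h=o(N^{1/4}\delta)$. Therefore
\[
t\to0,\qquad th\to0 .
\]
We show that the total variation distance between $P$ and $Q_\varrho$ tends to zero. Condition on the $R_i$ and on $\xi_1$. The two laws of $x_1$ are $N(0,(1+a_1^2/p)I_p)$ and $N(0,(1+a^2/p)I_p)$. Their distance is at most
\[
C|a_1^2-a^2|/\sqrt p=O_p\big(\sqrt{th}\,N^{-1/4}+tN^{-1/2}\big)=o_p(1).
\]

It remains to show that under $P$, given also $x_1$, the law of $x_2,\dots,x_N$ is close to standard normal. The conditional law of $v$ is normal, with mean $\bar v$, say, and covariance at most $I_p/p$. Moreover $\E(\|\bar v\|^2\mid a_1)=a_1^2/(p+a_1^2)$, and $a_1^2/\sqrt p=O_p(h+t)$. It follows that
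\[
t\sqrt p\,v^\top\bar v=t\sqrt p\,\|\bar v\|^2+O_p(t\|\bar v\|)=O_p(th+t)=o_p(1).
\]
So there are constants $\omega_N\to0$ for which the event
\[
\mathcal E=\{\|v\|^2\le2,\ \|\xi_-\|^2\le2N,\ t\sqrt p\,|v^\top\bar v|\le\omega_N\}
\]
has probability tending to one.

Let $\ell_{\mathcal E}$ be the conditional likelihood ratio of $x_2,\dots,x_N$ with respect to the standard normal law, with the mixture over $(v,\xi_-)$ restricted to $\mathcal E$. Under the standard normal law, its mean is the conditional probability of $\mathcal E$, which tends to one in probability. Let $\tilde v$ be a conditionally independent copy of $v$. Given $v$ on $\mathcal E$, the product $v^\top\tilde v$ is normal with mean $v^\top\bar v$ and variance at most $2/p$. By \eqref{second}, the second moment of $\ell_{\mathcal E}$ is at most
\[
\E\,I(\mathcal E)\exp\{t^2p(v^\top\tilde v)^2\}\le e^{2\omega_N^2}(1-8t^2)^{-1/2}\to1 .
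\]
Thus the conditional total variation distance tends to zero in probability. We conclude that $\E_{Q_\varrho}\varphi=\E_P\varphi+o(1)\le\alpha+o(1)$.\qed

\end{document}
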